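\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\conv}{{\mathsf{conv}}}
\newcommand{\sep}{{\mathsf{sep}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight bounds on the extension complexity of polytopes separating subsets of the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope $P\subseteq\R^n$ is separating for $A$ if $P\cap\bits^n=A$. We prove that
\begin{enumerate}
\item every $A\subseteq\bits^n$ has a separating polytope of extension complexity at most $7\cdot 2^{n/3}+2n$,
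\item for almost all $A\subseteq\bits^n$, all separating polytopes have extension complexity at least $1.5\cdot 2^{n/3}$.
\end{enumerate}
Up to a constant factor, this closes the gap between the bounds $2^{\frac n3(1-o(1))}$ and $O(2^{n/2})$ of Hrube\v s and Talebanfard. We also determine the cost of separation with a prescribed small margin, and show that the extension complexity of a 0/1-polytope is always $O(2^{n-\sqrt n})$ and almost always $O(n^42^{n/2})$.
\end{abstract}

\section{Introduction}

Membership in a set $A\subseteq\bits^n$ can be decided by a linear program: one writes a system of linear constraints, in $x$ and some auxiliary variables, which is solvable for a Boolean $x$ precisely when $x\in A$. Geometrically, the system describes a polytope $P$ with $P\cap\bits^n=A$ as a projection of a higher-dimensional one. The least number of inequalities needed is called the \emph{separation complexity} of $A$. This model can simulate Boolean circuits \cite{Yannakakis,HrubesEps}, and it is connected with monotone computation and proof complexity \cite{HrubesEps,Part}. As with circuits, a basic question is how hard the hardest sets are.

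\begin{problem}\label{problem1}
What is the largest separation complexity of a subset of $\bits^n$?
\end{problem}

In \cite{HrubesReal}, Hrube\v s has obtained a lower bound of $2^{\Omega(n)}$ by means of quantifier elimination. In \cite{HT}, Hrube\v s and Talebanfard have placed the answer between $2^{\frac n3(1-o(1))}$ and $O(2^{n/2})$. We know of no later improvement of either exponent. Here we show that the answer is $\Theta(2^{n/3})$.

The main part is the upper bound. A system of $r$ inequalities has about $r^2$ coefficients. To describe an arbitrary $A$ with $r\approx 2^{n/3}$, we must therefore store about $r$ bits in each coefficient, and the linear program must be able to read them. Packing bits into real weights is familiar from lower bounds on the VC-dimension of neural networks, where it is called \emph{bit extraction} \cite{BMM,BHLM}. For linear programs, convexity stands in the way: the numbers accepted by a linear program form an interval, so it cannot test a low-order digit of a given number. We show that it can do so if the number $a$ is supplied \emph{together with its square}. The point $(a,a^2)$ is then a vertex of a polygon with exponentially many vertices and a small extension, and the only point of the extension above this vertex lists the digits of $a$. Polygons with exponentially smaller extensions are well known, see Ben-Tal and Nemirovski \cite{BN} and, for the parabola, Beach et al.\ \cite{BHH}. Our contribution is to use such an extension as a decoder.

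The resulting polytope passes extremely close to the Boolean points it excludes. We show that this is necessary, by giving a tight trade-off between that distance and extension complexity.

The situation is different if $P$ is required to be $\conv(A)$. Rothvo{\ss} \cite{Rothvoss} has proved a lower bound of $2^{\frac n2(1-o(1))}$ for most $A$, whereas the best general upper bound we know of is $O(2^n/n)$ \cite{AKW,HT}. The following was asked in \cite{HT}.

\begin{problem}\label{problem2}
Is there a constant $c<1$ such that $\conv(A)$ has extension complexity $O(2^{cn})$ for all $A\subseteq\bits^n$?
\end{problem}

We do not solve Problem \ref{problem2}. We do improve the general bound to $O(2^{n-\sqrt n})$, and we show that Rothvo{\ss}' exponent $1/2$ is the correct one for almost all $A$.

\section{The main result}

For a polytope $P\subseteq\R^n$, the \emph{extension complexity} $\xc(P)$ is the least number of facets of a polytope that can be affinely mapped onto $P$. In particular, $\xc(P)\le r$ if $P$ is a projection of a bounded set defined by $r$ linear inequalities and any number of linear equations. Following \cite{HT}, we call $P$ \emph{separating} for $A\subseteq\bits^n$ if $P\cap\bits^n=A$, and write $\sep(A)$ for the least extension complexity of such a polytope. A statement holds for \emph{almost all} $A$ if it holds for a $1-o(1)$ fraction of the $2^{2^n}$ subsets of $\bits^n$.

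\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $n\ge 3$ and $A\subseteq\bits^n$, $\sep(A)\le 7\cdot 2^{n/3}+2n$.
\item For almost all $A\subseteq\bits^n$, $\sep(A)\ge 1.5\cdot 2^{n/3}$.
\end{enumerate}
\end{theorem}

Part 1 lowers the exponent of \cite{HT} from $n/2$ to $n/3$. In part 2 the gain is smaller: the argument of \cite{HT} yields $\Omega((2^n/n)^{1/3})$, and we remove the factor $n^{1/3}$.

Given $0<\eps\le1$, let $\sep_\eps(A)$ be the least extension complexity of a polytope $P$ such that $A\subseteq P\subseteq[0,1]^n$ and
\[\|x-\sigma\|_1\ge\eps\quad\text{for all } x\in P \text{ and }\sigma\in\bits^n\setminus A\,.\]
We refer to $\eps$ as the \emph{margin}. Since $\conv(A)$ has margin $1$, we have
\begin{equation}\label{eq:chain}
\sep(A)\le\sep_\eps(A)\le\xc(\conv(A))\,.
\end{equation}

\begin{theorem}\label{thm:margin}
Let $b=b(n)\ge n$ and $\eps=2^{-b}$. Then $\sep_\eps(A)=O(2^{n/3}+\sqrt{2^n/b})$ for every $A\subseteq\bits^n$, and $\sep_\eps(A)=\Omega(2^{n/3}+\sqrt{2^n/b})$ for almost all $A$. The implied constants are absolute.
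\end{theorem}

\begin{remark}
Thus the bound $O(2^{n/2})$ of \cite{HT} is optimal up to a factor of $O(\sqrt n)$ for polytopes with margin $2^{-n}$. Extension complexity $O(2^{n/3})$ is attained, for almost all $A$, only when the margin drops to $2^{-\Omega(2^{n/3})}$.
\end{remark}

\section{The upper bound}

We begin with the decoder. Let $[L]:=\{1,\dots,L\}$, and for $z\in\R^L$ put
\[\nu(z):=\sum_{i=1}^L4^{-i}z_i\,.\]
On $\bits^L$, the function $\nu$ is injective and its values are integer multiples of $4^{-L}$ lying in $[0,1/3]$. The next lemma provides a \emph{linear} substitute $q$ for $\nu^2$. By its second part, the two equations $\nu(z)=\nu(y)$ and $q=\nu(y)^2$ force $z=y$ whenever $y$ is Boolean. The constraints on $w$ are McCormick's inequalities for a product \cite{McCormick}.

\begin{lemma}\label{lem:decoder}
For $L\ge1$, let $D$ be the set of $(z,w)\in\R^L\times\R^L$ satisfying the $4L$ inequalities
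\[0\le z_i\le1\,,\qquad w_i\ge0\,,\qquad w_i\ge t_i(z)-\frac{1-z_i}{3}\,,\qquad i\in[L]\,,\]
where $t_i(z):=\sum_{j>i}4^{i-j}z_j$. Let $q(z,w):=\sum_{i=1}^L16^{-i}(z_i+2w_i)$. Then for every $y\in\bits^L$,
\begin{enumerate}
\item there is a $w$ with $(y,w)\in D$ and $q(y,w)=\nu(y)^2$,
\item every $(z,w)\in D$ satisfies
\[\|z-y\|_\infty\le3\cdot16^L\left(q(z,w)-2\nu(y)\nu(z)+\nu(y)^2\right).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in[0,1]^L$ we have $0\le t_i(z)\le1/3$, and expanding the square gives
\begin{equation}\label{eq:square}
\nu(z)^2=\sum_{i=1}^L16^{-i}\left(z_i^2+2z_it_i(z)\right).
\end{equation}

For part 1, set $w_i:=y_it_i(y)$, which is non-negative. The last inequality defining $D$ is an equality if $y_i=1$, and reads $0\ge t_i(y)-1/3$ if $y_i=0$. Since $y_i^2=y_i$, (\ref{eq:square}) gives $q(y,w)=\nu(y)^2$.

For part 2, add the two lower bounds on $w_i$ with weights $1-z_i$ and $z_i$ to obtain
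\[w_i-z_it_i(z)\ge-\frac{z_i(1-z_i)}{3}\,.\]
Together with (\ref{eq:square}), this implies
\[q(z,w)-\nu(z)^2=\sum_i16^{-i}\big(z_i(1-z_i)+2(w_i-z_it_i(z))\big)\ge\frac13\sum_i16^{-i}z_i(1-z_i)\,.\]
Let $Z\in\bits^L$ be a random vector with independent coordinates and $\Pr[Z_i=1]=z_i$. Then $\nu(Z)$ has mean $\nu(z)$, and the last sum is its variance. Therefore
\begin{align*}
q(z,w)-2\nu(y)\nu(z)+\nu(y)^2&=\big(q(z,w)-\nu(z)^2\big)+\big(\nu(z)-\nu(y)\big)^2\\
&\ge\tfrac13\,\mathbb{E}\big[(\nu(Z)-\nu(y))^2\big]\ \ge\ \tfrac13\,16^{-L}\Pr[Z\ne y]\,,
\end{align*}
because $|\nu(Z)-\nu(y)|\ge4^{-L}$ whenever $Z\neq y$. Finally, $\Pr[Z\ne y]\ge\Pr[Z_i\ne y_i]=|z_i-y_i|$ for every $i$.
\end{proof}

We now split the input into three blocks. The first two select a number and its square from a table, and the third selects a digit of that number. The first block is treated as in \cite{HT}, by writing it as a convex combination of Boolean vectors. For $\tau\in\bits^k$ we use the affine function
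\[h_\tau(x):=\sum_{i:\,\tau_i=0}x_i+\sum_{i:\,\tau_i=1}(1-x_i)\,,\]
which equals $\|x-\tau\|_1$ on $[0,1]^k$.

\begin{theorem}\label{thm:UB}
Let $n=n_1+n_2+n_3$ with non-negative integers $n_j$, and let $L:=2^{n_3}$ and $\eps:=2^{-7L}$. Then every $A\subseteq\bits^n$ satisfies
\[\sep_\eps(A)\le2^{n_1}+2\cdot2^{n_2}+5\cdot2^{n_3}+2n\,.\]
\end{theorem}

\begin{proof}
Let $F_j:=\bits^{n_j}$. We write $x\in\R^n$ as $(x^1,x^2,x^3)$ with $x^j\in\R^{n_j}$, and identify $F_3$ with $[L]$ in an arbitrary way. For $\alpha\in F_1$ and $\beta\in F_2$, define $y^{\alpha\beta}\in\bits^L$ and $a_{\alpha\beta}\in[0,1/3]$ by
\[y^{\alpha\beta}_\gamma=1\iff(\alpha,\beta,\gamma)\in A\,,\qquad a_{\alpha\beta}:=\nu(y^{\alpha\beta})\,.\]
Consider the following linear constraints in the variables $x\in\R^n$, $\lambda\in\R^{F_1}$ and $z,w\in\R^L$:
\begin{align}
&x\in[0,1]^n\,,\qquad(z,w)\in D\,,\label{c0}\\
&\lambda\ge0\,,\qquad\sum_{\alpha\in F_1}\lambda_\alpha=1\,,\qquad\sum_{\alpha\in F_1}\lambda_\alpha\alpha=x^1\,,\label{c1}\\
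&\nu(z)\ge\sum_{\alpha\in F_1}\lambda_\alpha a_{\alpha\beta}-h_\beta(x^2)\,,&&\beta\in F_2\,,\label{c2}\\
&q(z,w)\le\sum_{\alpha\in F_1}\lambda_\alpha a_{\alpha\beta}^2+h_\beta(x^2)\,,&&\beta\in F_2\,,\label{c3}\\
&z_\gamma\ge1-h_\gamma(x^3)\,,&&\gamma\in F_3\,.\label{c4}
\end{align}
The number of inequalities is $2n+4L+2^{n_1}+2\cdot2^{n_2}+L$. The solution set is bounded; for $w$ this follows from $w\ge0$ and (\ref{c3}). Let $P\subseteq[0,1]^n$ be its projection on $x$. It remains to check that $P$ contains $A$ and has margin $\eps$.

Let $x=(\alpha,\beta,\gamma)\in A$. Take $\lambda_\alpha=1$ with the other coordinates of $\lambda$ zero, $z=y^{\alpha\beta}$, and $w$ from part 1 of Lemma \ref{lem:decoder}. Then (\ref{c0}) and (\ref{c1}) hold, and the constraints (\ref{c2})--(\ref{c4}) indexed by $\beta$ and $\gamma$ hold with equality. For any other index, the corresponding function $h$ is at least $1$. Those constraints are then satisfied because $\nu(z)$, $q(z,w)$, the coordinates of $z$, and the sums over $F_1$ all lie in $[0,1]$. Hence $A\subseteq P$.

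Now let $\sigma=(\alpha,\beta,\gamma)\in\bits^n\setminus A$, let $(x,\lambda,z,w)$ be any solution, and put
\[\delta:=\|x-\sigma\|_1=h_\alpha(x^1)+h_\beta(x^2)+h_\gamma(x^3)\,.\]
Write $y:=y^{\alpha\beta}$ and $a:=\nu(y)$. As $h_\alpha$ is affine, (\ref{c1}) gives
\[h_\alpha(x^1)=\sum_{\alpha'\in F_1}\lambda_{\alpha'}h_\alpha(\alpha')\ge1-\lambda_\alpha\,.\]
So, for the index $\beta$, the sums in (\ref{c2}) and (\ref{c3}) are within $h_\alpha(x^1)$ of $a$ and $a^2$, respectively. It follows that $\nu(z)\ge a-\delta$ and $q(z,w)\le a^2+\delta$, and thus
\[q(z,w)-2a\nu(z)+a^2\le(1+2a)\delta\le2\delta\,.\]
By part 2 of Lemma \ref{lem:decoder}, $|z_\gamma-y_\gamma|\le6\cdot16^L\delta$. But $y_\gamma=0$ since $\sigma\notin A$, while $z_\gamma\ge1-\delta$ by (\ref{c4}). Therefore $\delta\ge(1+6\cdot16^L)^{-1}\ge2^{-7L}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:margin}]
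Let $k:=\lfloor n/3\rfloor\ge1$. According to whether $n$ is $3k$, $3k+1$ or $3k+2$, choose $(n_1,n_2,n_3)$ to be
\[(k+1,k,k-1)\,,\qquad(k+1,k+1,k-1)\qquad\text{or}\qquad(k+2,k+1,k-1)\,.\]
Then $2^{n_1}+2\cdot2^{n_2}+5\cdot2^{n_3}$ equals $6.5\cdot2^k$, $8.5\cdot2^k$ or $10.5\cdot2^k$. In each case this is less than $7\cdot2^{n/3}$, which proves part 1 of Theorem \ref{thm:main}.

For Theorem \ref{thm:margin} we may assume $n\ge7$. Let $L=2^{n_3}$ be the largest power of two not exceeding $\min(b/7,2^{n/3})$, and let $n_1,n_2$ differ by at most one. The margin is $2^{-7L}\ge2^{-b}$, and the size is $O(\sqrt{2^n/L}+L+n)=O(2^{n/3}+\sqrt{2^n/b})$.
\end{proof}

\subsection{Convex hulls and Problem \ref{problem2}}

This subsection is not needed for Theorems \ref{thm:main} and \ref{thm:margin}. We use Yannakakis' factorization theorem \cite{Yannakakis} in the following form. Suppose that $\mathcal G$ is a finite set of non-negative functions on $A$, and that every affine function which is non-negative on $A$ agrees on $A$ with a non-negative combination of functions from $\mathcal G$. Then $\xc(\conv(A))\le|\mathcal G|$.

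A \emph{threshold set} is the intersection of a Boolean cube with a half-space, open or closed. For $k\ge2$, the cube $\bits^k$ has at most $2^{k^2}$ threshold sets (see, e.g., \cite{Muroga}).

Part 1 below uses the same splitting of coordinates as the $O(2^n/n)$ bound in \cite{AKW}, but enumerates only threshold sets instead of all subsets of the small cube. In part 2, the idea of letting a whole colour class share the same functions comes from the work of Kwan, Sauermann and Zhao \cite{KSZ} on random polytopes in fixed dimension.

\begin{prop}\label{prop:hull}
\begin{enumerate}
\item For every $A\subseteq\bits^n$, $\xc(\conv(A))=O(2^{n-\sqrt n})$.
\item For almost all $A\subseteq\bits^n$, $\xc(\conv(A))=O(n^42^{n/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be large. For a $k$ chosen below, write points of the cube as $(\rho,\eta)$ with $\rho\in\bits^{n-k}$ and $\eta\in\bits^k$. An affine function $\ell$ which is non-negative on $A$ can be written as $\ell(\rho,\eta)=G(\rho)+H(\eta)$, with $G,H$ affine and $\min_{\eta\in\bits^k}H(\eta)=0$. In both parts, $\mathcal G$ contains the $2^{n-k}$ indicators of the conditions $\rho=\rho'$. These generate all non-negative functions of $\rho$.

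\emph{Part 1.} Let $k:=\lfloor\sqrt n\rfloor-1$, so that $k^2\le n-k$. For every threshold set $T\subseteq\bits^k$, add to $\mathcal G$ the indicator $g_T(\rho,\eta)$ of the condition
\[\eta\notin T\ \text{ and }\ (\rho,\eta')\in A\text{ for some }\eta'\in T\,.\]
Then $|\mathcal G|\le2^{n-k}+2^{k^2}=O(2^{n-\sqrt n})$. Given $\ell$, let $\mu(\rho):=\min\{H(\eta'):(\rho,\eta')\in A\}$ and $T_t:=\{\eta:H(\eta)\le t\}$. For $(\rho,\eta)\in A$, we have $g_{T_t}(\rho,\eta)=1$ iff $\mu(\rho)\le t<H(\eta)$. Hence, on $A$,
\[\ell(\rho,\eta)=\big(G(\rho)+\mu(\rho)\big)+\int_0^{\max H}g_{T_t}(\rho,\eta)\,dt\,.\]
The first term is a value of $\ell$ on $A$ and depends only on $\rho$. The integral is a finite non-negative combination of the functions $g_T$.

\emph{Part 2.} Let $k:=\lfloor n/2-2\log_2n\rfloor$ and $s:=2n^2$. A uniformly random $A$ meets every threshold set with more than $s$ elements, except with probability at most $2^{n^2-s}=o(1)$. Fix an $A$ with this property.

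A random colouring $\chi:\bits^{n-k}\to[s^2]$ fails to be injective on a given set of size at most $s$ with probability less than $1/2$. By the union bound, there is a family $X$ of at most $n^2$ colourings such that every threshold set in $\bits^{n-k}$ of size at most $s$ is coloured injectively by some $\chi\in X$. For all $\chi\in X$, $j\in[s^2]$, $\eta'\in\bits^k$ and $\rho'\in\bits^{n-k}$, add to $\mathcal G$
\begin{itemize}
\item the indicator of the condition $\chi(\rho)=j$, $\eta=\eta'$, and
\item the indicator $f_{\chi,\rho'}(\rho,\eta)$ of the condition $\chi(\rho)=\chi(\rho')$, $\rho\ne\rho'$, $(\rho',\eta)\in A$.
\end{itemize}
Then $|\mathcal G|\le(n^2+1)2^{n-k}+n^2s^22^k=O(n^42^{n/2})$.

Given $\ell$, let $S:=\{\rho:G(\rho)<0\}$. If $H(\eta_0)=0$, then $S\times\{\eta_0\}$ lies in the threshold set $\{\ell<0\}$, which is disjoint from $A$. So $|S|\le s$, and some $\chi\in X$ is injective on $S$. For a colour $j$, define
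\[H_j(\eta):=\begin{cases}H(\eta)+G(\rho')&\text{if there is }\rho'\in S\text{ with }\chi(\rho')=j\text{ and }(\rho',\eta)\in A,\\ H(\eta)&\text{otherwise.}\end{cases}\]
This is non-negative, since in the first case it equals $\ell(\rho',\eta)$. We claim that, on $A$,
\[\ell(\rho,\eta)=\max(G(\rho),0)+H_{\chi(\rho)}(\eta)+\sum_{\rho'\in S}|G(\rho')|\,f_{\chi,\rho'}(\rho,\eta)\,.\]
If $\rho\in S$, the first and last terms vanish and the middle one is $H(\eta)+G(\rho)$. If $\rho\notin S$, the first term is $G(\rho)$ and the other two add up to $H(\eta)$. This proves the claim, and each of the three terms is a non-negative combination of functions from $\mathcal G$.
\end{proof}

\section{The lower bound}

As in \cite{HT}, the lower bound in Theorem \ref{thm:main} is obtained by counting sign patterns. The saving comes from applying the count directly to the minors of the linear program, in the manner of Goldberg and Jerrum \cite{GJ}, so that neither the vertices nor the face lattice of the extension need be considered.

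\begin{theorem}[Warren \cite{Warren}, see Alon \cite{Alon}]\label{thm:warren}
Let $f_1,\dots,f_m$ be real polynomials of degree at most $d$ in $p$ variables, where $d\ge 1$ and $m\ge p\ge1$. As $\xi$ ranges over $\R^p$, the vector of signs of $f_1(\xi),\dots,f_m(\xi)$ takes at most $(8edm/p)^p$ values in $\{-1,0,1\}^m$.
\end{theorem}

A set is \emph{full-dimensional} if its affine hull is $\R^n$.

\begin{lemma}\label{lem:count}
For $r\ge n$, the number of full-dimensional $A\subseteq\bits^n$ with $\sep(A)\le r$ is at most $2^{r^3/4+O(r^2(n+\log r))}$.
\end{lemma}

\begin{proof}
Let $\pi(Q)$ be separating for such an $A$, where $\pi$ is affine and $Q$ has $s\le r$ facets. Mapping each point of $Q$ to its vector of slacks, we may assume that
\[Q=\{y\in\R^s:\ y\ge0,\ Ey=u\}\,,\qquad\pi(y)=Cy+v\,,\]
where $E$ has $k:=s-\dim Q\ge1$ linearly independent rows. After row operations and a permutation of coordinates, $E=(I_k\mid E')$. Put
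\[M:=\begin{pmatrix}E\\ C\end{pmatrix},\qquad g_\sigma:=\begin{pmatrix}u\\ \sigma-v\end{pmatrix}\quad\text{for }\sigma\in\bits^n\,.\]
Since $A$ is full-dimensional, $C$ maps the kernel of $E$ onto $\R^n$. Hence $M$ has full row rank $k+n\le s$.

We have $\sigma\in A$ iff $My=g_\sigma$ has a non-negative solution. By Carath\'eodory's theorem, this happens iff $M_J^{-1}g_\sigma\ge0$ for some invertible matrix $M_J$ formed by $k+n$ columns of $M$. By Cramer's rule, the latter condition is determined by the signs of the maximal minors of $(M\mid g_\sigma)$.

Fix $s$ and $k$. Over all $\sigma$, there are at most $m:=2^{n+r+1}$ such minors. They are polynomials of degree at most $r$ in the entries of $E',u,C,v$, and the number of these entries is
\[p=k(s-k)+k+ns+n\le r^2/4+(n+1)(r+1)\le m\,.\]
The signs of the minors determine $A$. Applying Theorem \ref{thm:warren} and summing over $s$ and $k$, the number of sets $A$ is at most
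\[r^2\left(8er\cdot2^{n+r+1}\right)^{r^2/4+(n+1)(r+1)}\le 2^{r^3/4+O(r^2(n+\log r))}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Suppose that $A$ lies in a hyperplane whose equation involves $x_i$. Then $A$ contains at most one endpoint of each of the $2^{n-1}$ edges of the cube in direction $i$. So at most $n3^{2^{n-1}}=o(2^{2^n})$ sets fail to be full-dimensional. By Lemma \ref{lem:count} with $r=\lfloor1.5\cdot2^{n/3}\rfloor$, the number of full-dimensional sets with $\sep(A)\le r$ is at most $2^{(27/32+o(1))2^n}$, which is also $o(2^{2^n})$.
\end{proof}

\subsection{Separation with a margin}

If the margin is not too small, the coefficients of an extension can be rounded without losing track of $A$. This is the approach of Rothvo{\ss} \cite{Rothvoss} to convex hulls. We give a version which keeps the dependence on $\eps$.

\begin{lemma}\label{lem:round}
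Let $n,r\ge1$, $m:=n+r$ and $0<\eps\le1$. The number of non-empty $A\subseteq\bits^n$ with $\sep_\eps(A)\le r$ is at most $(3m^4/\eps)^{m(m+1)}$.
\end{lemma}

\begin{proof}
For each such $A$, fix a polytope $P=\pi(Q)$ as in the definition of $\sep_\eps(A)$, where $Q$ has at most $r$ facets. Within its affine hull, $Q$ is defined by inequalities $\ell_1,\dots,\ell_r\ge0$, where each $\ell_i$ is affine and has maximum $1$ on $Q$. (If there are fewer than $r$ facets, we pad with the constant $1$.) Let $W\subseteq\R^m$ be the image of the affine hull of $Q$ under $(\pi,\ell_1,\dots,\ell_r)$, and let $W_+$ consist of the points of $W$ whose last $r$ coordinates are non-negative. Then $W_+\subseteq[0,1]^m$, and the projection of $W_+$ on the first $n$ coordinates is $P$. Averaging maximizers of $\ell_1,\dots,\ell_r$, we obtain a point $p_0\in W_+$ whose last $r$ coordinates are at least $1/r$.

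Write the orthogonal projection onto $W$ as $p\mapsto Mp+g$. The entries of $M$ lie in $[-1,1]$, and $\|g\|_2\le\|p_0\|_2\le m$. Partition $[-m,m]$ into at most $3m^4/\eps$ intervals of length at most $\eps/m^3$, and record the interval containing each of the $m(m+1)$ entries of $M$ and $g$. It is enough to show that the record determines $A$.

Suppose that $A$ and $A'$ have the same record, and mark the objects belonging to $A'$ with primes. Let $\sigma\in A$, and pick $p\in W_+$ whose first $n$ coordinates form $\sigma$. Since $p=Mp+g$, the point $p_1:=M'p+g'\in W'$ satisfies
\[\|p_1-p\|_\infty\le\delta:=(m+1)\eps/m^3\,.\]
Let $t:=r\delta\le1$ and $p_2:=(1-t)p_1+tp_0'\in W'$. The last $r$ coordinates of $p_2$ are at least $-\delta+t/r=0$, so its first $n$ coordinates form a point $x\in P'$. Moreover, $\|p_2-p\|_\infty\le\delta+t$. Since $m\ge2$,
\[\|x-\sigma\|_1\le n(r+1)\delta\le\frac{(m+1)^3}{4m^3}\,\eps<\eps\,.\]
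As $P'$ has margin $\eps$, we conclude that $\sigma\in A'$. By symmetry, $A=A'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:margin}]
By (\ref{eq:chain}) and Theorem \ref{thm:main}, $\sep_\eps(A)\ge1.5\cdot2^{n/3}$ for almost all $A$. Let $T:=\sqrt{2^n/(28b)}$. If $T\le2n$, nothing more is needed. Otherwise, apply Lemma \ref{lem:round} with $r:=\lfloor T/2\rfloor$, so that $m\le T\le2^n$. The binary logarithm of the number of non-empty sets with $\sep_\eps(A)\le r$ is at most
\[m(m+1)(2+4n+b)\le14m^2b\le2^{n-1}\,.\]
Hence almost all $A$ also satisfy $\sep_\eps(A)>T/2$, and the two bounds together give the theorem.
\end{proof}

\begin{remark}
Combining Theorem \ref{thm:main}, Theorem \ref{thm:margin} with $b=n$, inequality (\ref{eq:chain}) and Proposition \ref{prop:hull}, we see that almost all $A\subseteq\bits^n$ satisfy
\[\sep(A)=\Theta(2^{n/3})\qquad\text{and}\qquad\Omega(n^{-1/2}2^{n/2})\le\xc(\conv(A))\le O(n^42^{n/2})\,.\]
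In particular, a negative answer to Problem \ref{problem2} cannot come from a uniformly random set.
\end{remark}

\end{document}
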